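\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Validation of the M\"uller-Brown Transition Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breden and Kuehn gave a computer-assisted proof of the existence and location of the minimum energy path of the M\"uller-Brown potential. We give a proof that can be checked with a calculator. Convexity classifies the critical points in two explicit polygons, and a topological argument then forces the four heteroclinic connections. A Gronwall estimate locates them to any prescribed accuracy. No orbit has to be computed in order to verify the proof.
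\end{abstract}

\begin{center}
\small\textbf{Keywords:} minimum energy path, heteroclinic orbit, trapping region, log-concavity.
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Transition paths from convexity: general strategy}

A gradient system perturbed by weak noise spends most of its time near the minima of its potential. Its rare transitions are described by minimum energy paths (MEPs), by which we mean chains of heteroclinic orbits joining minima through saddles~\cite{FW}. Such chains are easy to draw numerically and harder to establish rigorously. For the potential of M\"uller and Brown~\cite{MB}, Breden and Kuehn~\cite{BK} proved that there is a chain
\begin{equation}\label{eq:chain}
m_1\longleftarrow s_1\longrightarrow m_2\longleftarrow s_2\longrightarrow m_3
\end{equation}
of three minima and two saddles, and enclosed its critical points and its orbits. They pass to a quartic system in $\R^6$, expand the unstable manifolds in Taylor series and the orbits in piecewise Chebyshev series, and verify contraction estimates in sequence spaces by interval arithmetic. The orbits alone involve $5400$ numerical coefficients.

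We separate existence from location. If a connected trapping region contains two minima, one saddle and no other critical point, then the saddle is connected to both minima. It is therefore enough to count critical points in two suitable regions. The count is manageable because every term of the potential, and every ratio of two terms, is the exponential of a quadratic polynomial. Once the connections are known, locating them is an initial value problem.

\subsection{Transition paths from convexity: earlier work}

The only earlier proof of~\eqref{eq:chain} that we know is the one in~\cite{BK}. Its functional analytic approach is developed further in~\cite{BS} and streamlined, for another system, in~\cite{HT}. For heteroclinic orbits validated with isolating blocks and logarithmic norms, see~\cite{CW}. These methods all require a validated computation of the orbit. The stability results of~\cite{VKL,LCO} start from an MEP that is assumed to exist.

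Our general tools are classical: the degree of a planar vector field, the connectedness of attractors~\cite{Hale}, and the error estimate of Dahlquist and Lozinskii~\cite[Section~I.10]{HNW}. The use of the relative weight of two Gaussians to study critical points is familiar from the ridgeline analysis of Ray and Lindsay~\cite{RL}.

\subsection{Main contributions and outline}

The final result is Theorem~\ref{th:main}. It provides:
\begin{itemize}
\item enclosures of the five critical points, with radius $2\cdot10^{-16}$, which is below the radii in~\cite{BK};
\item the four connections~\eqref{eq:chain};
\item for each connection and every $n\geq1$, an explicit approximation with error at most $10^{-n}$ on $(-\infty,n/1000]$, and, for large $n$, a disc that traps the rest of the orbit and shrinks to the minimum.
\end{itemize}

\begin{remark}
Breden and Kuehn reach the existence and location of the MEP through two sufficient criteria on coefficient sequences, which they check on stored data. We bypass these criteria, and we do not re-certify those particular data. Our approximating curves are given by a recursion rather than by a table, and their error is bounded in advance.
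\end{remark}

Section~\ref{sec:background} collects formulas and the topological lemma. Section~\ref{sec:steps} treats the critical points. Sections~\ref{sec:first} and~\ref{sec:second} establish the two halves of~\eqref{eq:chain}, and Section~\ref{sec:location} locates the orbits. The results are assembled in Section~\ref{sec:conclusions}.

\section{Background}\label{sec:background}

\subsection{The M\"uller-Brown potential}

For $z=(x,y)$, put $p=x+y$ and $q=x-y+2$. With the standard parameters, the potential is $V=D-A-B-C$, where
\begin{align*}
A&=200e^{-(x-1)^2-10y^2}, & B&=100e^{-x^2-10(y-1/2)^2},\\
C&=170e^{-(p-1)^2/2-6q^2}, & D&=15e^{p^2/2+q^2/5}.
\end{align*}
We study $z'=-\nabla V(z)$. Its flow $\phi_t$ is defined for all $t\geq0$, since $V$ is coercive. Norms are Euclidean, and gradients and Hessians refer to $(x,y)$ unless stated otherwise. Subscripts denote derivatives, with $\partial_p=\frac12(\partial_x+\partial_y)$ and $\partial_q=\frac12(\partial_x-\partial_y)$. A \emph{saddle} is a critical point at which $\det\nabla^2V<0$.

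Let $S=A+B$ and $\theta=A/S$. Then
\begin{equation}\label{eq:grad}
\begin{aligned}
V_x&=2(x-\theta)S+(p-1+12q)C+(1.4x+0.6y+0.8)D,\\
V_y&=(20y-10+10\theta)S+(p-1-12q)C+(0.6x+1.4y-0.8)D,\\
V_p&=(x+10y-5+4\theta)S+(p-1)C+pD,\\
V_q&=(x-10y+5-6\theta)S+12qC+0.4qD.
\end{aligned}
\end{equation}
With $u=3y-4/3$ and $g(q)=e^{-q-5.5q^2}$, we have
\begin{equation}\label{eq:ratios}
\begin{gathered}
A/B=2e^{1.5+2x-10y}=2e^{2q-8y-2.5},\qquad C/B=1.7e^{2/9}e^{u^2}g(q),\\
C/D=\tfrac{34}{3}e^{-1/4}e^{-(p-1/2)^2-6.2q^2},
\end{gathered}
\end{equation}
where $1.7e^{2/9}=2.123\ldots$ and $\frac{34}{3}e^{-1/4}=8.826\ldots$. The functions $D$, $D/A$ and $D/B$ are log-convex, so their maxima over a polygon are attained at vertices.

Each $G\in\{A,B,C\}$ has the form $\alpha e^{-w}$, where $w$ is quadratic with minimum $0$. The eigenvalues of $Q=\nabla^2w$ are $2,20$ for $A$ and $B$, and $2,24$ for $C$. By the Cauchy--Schwarz inequality,
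\begin{equation}\label{eq:gauss}
-\nabla^2G=G\,(Q-\nabla w\nabla w^\top)\geq(1-2w)\,G\,Q.
\end{equation}

\begin{lemma}\label{lem:bounds}
We have $\nabla^2V\geq-4500$ on $\R^2$. On the convex set $\Omega=\{D\leq500\}$, whose interior contains $\{V\leq0\}$, we have $\|\nabla^jV\|\leq2000\cdot5^j$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
Since $D$ is convex and $(2w-1)e^{-w}\leq2e^{-3/2}$, inequality~\eqref{eq:gauss} gives
\[
\nabla^2V\geq-2e^{-3/2}(300\cdot20+170\cdot24)>-4500.
\]
The inclusion follows from $A+B+C\leq470$. With $\sigma=\sqrt{2w}$, we have $|\nabla w|\leq5\sigma$ and $\|Q\|\leq25$. Hence
\[
\|\nabla^jG\|\leq\alpha5^j\max(\sigma,\sigma^2+1,\sigma^3+3\sigma)e^{-\sigma^2/2}\leq3\alpha5^j.
\]
Finally, $\|\nabla^2\log D\|=2$, and $|\nabla\log D|^2\leq4\log(D/15)\leq16$ on $\Omega$. Thus $\|\nabla^jD\|\leq500\cdot5^j$ there.
\end{proof}

\subsection{Trapping regions with two minima}

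Call a closed polygon $K$ \emph{trapping} if the outward normal derivative of $V$ is positive on each closed edge, and some point $z_0\in K$ lies strictly on the inner side of the line through each edge.

\begin{lemma}\label{lem:top}
Suppose that a trapping polygon $K$ contains two nondegenerate minima $m,m'$, and that all its other critical points are saddles. Then $K$ contains exactly one saddle $s$. One branch of the unstable manifold $W^u(s)$ converges to $m$ and the other to $m'$, and both lie in $K$.
\end{lemma}

\begin{proof}
The critical points in $K$ are nondegenerate, hence finite in number. On $\partial K$, the linear homotopy from $\nabla V$ to $z-z_0$ never vanishes. The degree of $\nabla V$, which is the sum of the signs of $\det\nabla^2V$ at the critical points, is therefore $1$. So there is exactly one saddle.

The polygon is forward invariant. The set $\mathcal A=\bigcap_{t\geq0}\phi_t(K)$ is thus a nested intersection of compact connected sets, and is connected. It consists of the points whose backward orbit stays in $K$. Since $V$ decreases strictly along nonconstant orbits, every half-orbit in $K$ converges to a critical point, and no nonconstant orbit emanates from a minimum. Hence $\mathcal A=\{m,m'\}\cup W^u(s)$. A minimum that is not the limit of a branch would be isolated in $\mathcal A$, which is impossible.
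\end{proof}

\section{The main steps}\label{sec:steps}

The proof has three steps:
\begin{enumerate}[label=(\Roman*)]
\item enclose five critical points, and prove a uniqueness criterion for $m_2$ and $m_3$;
\item apply Lemma~\ref{lem:top} to a hexagon containing $m_1,s_1,m_2$ and to a rectangle containing $m_2,s_2,m_3$;
\item bound the distance between the resulting orbits and explicit curves.
\end{enumerate}
This section carries out step (I).

\subsection{Enclosing the saddles and minima}

Consider the following points $\bar z$. The last column gives the eigenvalues of $\nabla^2V(\bar z)$ to within $0.2$.
\begin{equation}\label{eq:points}
\begin{array}{c|r|r|rr}
 & \multicolumn{1}{c|}{x} & \multicolumn{1}{c|}{y} & \multicolumn{2}{c}{\text{eigenvalues}}\\ \hline
m_1&-0.558223634633024277&1.441725841804668655&410.5&4068.2\\
s_1&-0.822001558732732097&0.624312802814871361&-750.9&490.2\\
m_2&-0.050010822998206058&0.466694104871972088&221.0&1479.2\\
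s_2&0.212486582000662007&0.292988325107367765&-735.2&510.9\\
m_3&0.623499404930876510&0.028037758528685666&543.8&3005.4
\end{array}
\end{equation}
Substitution gives $V(\bar z)<-40$ and $|\nabla V(\bar z)|<4\cdot10^{-14}$ in each case. These five evaluations of the gradient need about twenty digits. A few digits suffice everywhere else in the paper.

\begin{proposition}\label{prop:points}
Each point in~\eqref{eq:points} is within $2\cdot10^{-16}$ of a unique critical point, which we name after its row. The $m_i$ are nondegenerate minima and the $s_i$ are saddles.
\end{proposition}

\begin{proof}
The map $z\mapsto z-\nabla^2V(\bar z)^{-1}\nabla V(z)$ moves $\bar z$ by at most $4\cdot10^{-14}/220<1.9\cdot10^{-16}$. On the disc of radius $2\cdot10^{-16}$ about $\bar z$, the Hessian differs from $\nabla^2V(\bar z)$ by at most $5\cdot10^{-11}$, by Lemma~\ref{lem:bounds}. So the map has Lipschitz constant below $10^{-12}$ and is a contraction of the disc. The eigenvalues keep their signs.
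\end{proof}

\subsection{A convex reformulation for $q\geq1.2$}

In the half-plane $q\geq1.2$, the term $C$ is small enough to be absorbed into $D$.

\begin{lemma}\label{lem:H}
For $q\geq1.2$, the function $H=D-C$ is positive, and
\[
\nabla^2\log H>0,\qquad(\log H)_{qq}\leq0.42,\qquad0\leq(\log H)_q\leq0.42q.
\]
\end{lemma}

\begin{proof}
Write $\varepsilon=C/D=e^{-\psi}$, so that $\psi_p=2p-1$ and $\psi_q=12.4q$. By~\eqref{eq:ratios}, we have $\varepsilon<0.0012$, $\varepsilon\psi_p^2<0.002$ and $\varepsilon\psi_q^2<0.27$, since all three quantities decrease with $q\geq1.2$. In the coordinates $(p,q)$,
\[
\nabla^2\log H=\operatorname{diag}(1,0.4)+\frac{\varepsilon}{1-\varepsilon}\operatorname{diag}(2,12.4)-\frac{\varepsilon}{(1-\varepsilon)^2}\nabla\psi\nabla\psi^\top.
\]
This is positive definite because $\varepsilon(\psi_p^2+\psi_q^2/0.4)<(1-\varepsilon)^2$. Moreover,
$(\log H)_{qq}\leq(\log H)_q/q=0.4+12.4\varepsilon/(1-\varepsilon)<0.42$.
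\end{proof}

Since $\log(A/B)$ is affine, the two sets
\[
W_2=\{q\geq1.2,\ \theta\leq1/6\},\qquad W_3=\{q\geq1.2,\ \theta\geq5/6\}
\]
are convex. They contain $m_2$ (where $\theta\approx0.07$) and $m_3$ (where $\theta\approx0.96$), respectively.

\begin{proposition}\label{prop:wells}
Let $z_*$ be a critical point with $V(z_*)<0$. If $z_*\in W_i$, then $z_*=m_i$. If $1.2\leq q\leq2.7$ and $1/4\leq\theta\leq3/4$ at $z_*$, then $z_*$ is a saddle.
\end{proposition}

\begin{proof}
Put $k=-V(z_*)>0$ and $F=\log(H+k)-\log S$, so that $V+k=S(e^F-1)$. At $z_*$ we have $F=0$, $\nabla F=0$ and $\nabla^2V=S\nabla^2F$. With $\beta=H/(H+k)\in(0,1)$ and $\ell=\nabla\log(A/B)=(2,-10)^\top$,
\begin{align*}
\nabla^2F={}&\beta\nabla^2\log H+\beta(1-\beta)(\nabla\log H)(\nabla\log H)^\top\\
&+\operatorname{diag}(2,20)-\theta(1-\theta)\ell\ell^\top.
\end{align*}
The first line is positive definite by Lemma~\ref{lem:H}. The second is positive definite when $\theta(1-\theta)<1/7$, since $2^2/2+10^2/20=7$. Thus $F$ is strictly convex on $W_i$. If $z_*\in W_i$, it follows that $F>0$, and hence $V>V(z_*)$, on the rest of $W_i$. The same argument applies to $m_i$, so $z_*=m_i$.

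In the second case $3/16\leq\theta(1-\theta)\leq1/4$. Then $F_{pp}\geq5.5-16\theta(1-\theta)>0$, whereas
\[
F_{qq}\leq0.42+\tfrac14(0.42\cdot2.7)^2+5.5-36\cdot\tfrac3{16}<0.\qedhere
\]
\end{proof}

\section{Validation of the first transition}\label{sec:first}

\subsection{Framework}

We use the L-shaped hexagon
\[
K_1=\{0\leq q\leq0.52,\ y\geq0.45,\ p\leq1\}\cup\{q\geq0.52,\ 0.45\leq y\leq0.7,\ x\leq0\}.
\]
It contains $m_1$, $s_1$ and $m_2$, at which $q\approx0.00005$, $0.55$ and $1.48$. The point $(x,y)=(-1.1,0.6)$ is strictly on the inner side of all six edges. On $K_1$, formulas~\eqref{eq:ratios} give
\begin{align}
&\theta<0.013,\qquad C/S\geq2.09e^{u^2}g(q)&&\text{if }q\leq0.52,\label{eq:left}\\
&2.12g(q)\leq C/B\leq3.83g(q)\leq0.52&&\text{if }q\geq0.52.\label{eq:right}
\end{align}
At $q=0.52,\ 0.7,\ 1.2$, the ratio $D/B$ is below $0.56,\ 0.38,\ 0.24$ for $y=0.45$, and below $0.44,\ 0.36,\ 0.37$ for $y=0.7$. By log-convexity, for $0.45\leq y\leq0.7$,
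\begin{equation}\label{eq:DB}
D/B\leq0.56\ \text{ if }0.52\leq q\leq1.2,\qquad D/B\leq0.4\ \text{ if }0.7\leq q\leq1.2.
\end{equation}

\subsection{The bounds needed for the validation}

\begin{proposition}\label{prop:crit1}
Every critical point in $K_1$ other than $m_1$ and $m_2$ is a saddle. Moreover, $V_q>0$ on $K_1\cap\{0.1\leq q\leq0.52\}$.
\end{proposition}

\begin{proof}
We distinguish five ranges of $q$.

\emph{(a) $0\leq q\leq0.1$.} By~\eqref{eq:left} and $e^{u^2}\geq e^{2u-1}\geq e(2u-1)$, the first term of $V_p$ satisfies
\[
\bigl(\tfrac{11}3u-\tfrac{19}9+q+4\theta\bigr)S\leq\tfrac{11}6(2u-1)S\leq\tfrac{11}{6e}e^{u^2}S\leq0.4C.
\]
Hence $V_p\leq(p-0.6)C+pD$. This is negative for $p\leq0$, and also for $0\leq p\leq1/2$, where $C>6D$. So all critical points lie in the rectangle $1/2\leq p\leq1$, $0\leq q\leq0.1$.

On this rectangle $y\geq1.2$, and the exponents in~\eqref{eq:gauss} satisfy $w_C\leq0.185$, $w_B\geq4.9$ and $w_A\geq14.4$. Consequently,
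\[
\nabla^2V\geq340\cdot0.63e^{-0.185}-2000\cdot8.8e^{-4.9}-4000\cdot27.8e^{-14.4}>178-132-1>0,
\]
and $m_1$ is the only critical point.

\emph{(b) $0.1\leq q\leq0.52$.} By~\eqref{eq:left},
\[
V_q/S\geq25q\,g(q)e^{u^2}-(3u+1.08-q).
\]
The function $25q\,g(q)$ is log-concave. Its values at the endpoints show that it exceeds $2$ on $[0.1,0.48]$ and $1.74$ on $[0.48,0.52]$. Also $e^{u^2}\geq e^{1/3}(u^2+2/3)\geq1.39u^2+0.93$. On these two intervals, $V_q/S$ is therefore at least
\[
2.78u^2-3u+0.86\qquad\text{and}\qquad2.4u^2-3u+1,
\]
respectively. Both discriminants are negative, so $V_q>0$.

\emph{(c) $0.52<q\leq0.7$.} Here $x\leq-0.6$, $|p-1|\leq1.58$, $|p+0.4q|\leq0.38$ and $A<0.02B$. The quantity $b=x+10y-5=11y+q-7$ lies in $[-1.53,1.4]$. By~\eqref{eq:right},
\begin{align*}
V_{pp}&=(5.5-(b+4)^2)A+(5.5-b^2)B+(1-(p-1)^2)C+(1+p^2)D\\
&\geq(-0.5+3.1-0.8)B>0.
\end{align*}
Next, $p-1+12q\geq13q-2.1$. The function $2.12((13q-2.1)^2-13)g(q)$ is log-concave on $[0.52,0.7]$ and exceeds $2.4$ at both endpoints. By~\eqref{eq:right} and~\eqref{eq:DB},
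\begin{align*}
V_{xx}={}&(2-4(x-1)^2)A+(2-4x^2)B\\
&+(13-(p-1+12q)^2)C+(1.4+(p+0.4q)^2)D\\
\leq{}&(0.56-2.4+0.87)B<0.
\end{align*}
So every critical point in this range is a saddle.

\emph{(d) $0.7\leq q\leq1.2$.} We have the identity
\[
9V_p+11V_q=(20q-60)A+(20q-30)B+(9p-9+132q)C+(9p+4.4q)D.
\]
Using $p\leq q-0.6$, \eqref{eq:right} and~\eqref{eq:DB}, we get
\[
(9V_p+11V_q)/B\leq25.4q-32.1+540q\,g(q).
\]
The right-hand side is convex here, since $(qg)''=(121q^3+22q^2-32q-2)g>0$. It is less than $-1$ at both endpoints. So there is no critical point.

\emph{(e) $q\geq1.2$.} Here $-0.35\leq x\leq0$, $|p|\leq0.7$ and $q\leq1.55$. Thus $B>59$ and $D<32$, which gives $V<0$. Also $\theta<2e^{-3}<0.1$. By Proposition~\ref{prop:wells}, the only critical point is $m_2$.
\end{proof}

\begin{proposition}\label{prop:trap1}
The polygon $K_1$ is trapping.
\end{proposition}

\begin{proof}
We use~\eqref{eq:grad} on each edge.
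\begin{itemize}
\item On $y=0.45$, we have $\theta<2e^{-3}<0.1$, and all three terms of $V_y$ are negative.
\item On $x=0$, we have $A<10$ and $D>21$, so $V_x>-2A+D>0$.
\item On $y=0.7$, the function $(11q+1.6)g(q)$ is decreasing, so \eqref{eq:right} and~\eqref{eq:DB} give
\[
V_y\geq4B-(11q+1.6)C-0.6(1-q)D\geq(4-7.32\cdot0.52-0.288\cdot0.56)B>0.
\]
\item On $q=0.52$, we have $V_q>0$ by Proposition~\ref{prop:crit1}.
\item On $p=1$, we have $x+10y-5=9y-4>0$, so $V_p>0$.
\item On $q=0$, we have $V_q=(3-9y-6\theta)S<0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Summary}

Propositions~\ref{prop:crit1} and~\ref{prop:trap1} verify the hypotheses of Lemma~\ref{lem:top}, which gives the first half of the chain.

\begin{theorem}\label{th:first}
The only critical points in $K_1$ are $m_1,s_1,m_2$. The two branches of $W^u(s_1)$ lie in $K_1$. One converges to $m_1$ and the other to $m_2$.
\end{theorem}

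\section{Validation of the second transition}\label{sec:second}

\subsection{Framework}

We now use the rectangle
\[
K_2=\{-0.2\leq x\leq0.7,\ 0\leq y\leq0.5\},
\]
which contains $m_2$, $s_2$ and $m_3$. On it, $1.3\leq q\leq2.7$, $|p-1|\leq q$, $21<D<83$ and $qC<0.009$. In particular, the term containing $C$ in~\eqref{eq:grad} lies in $[0,0.12]$ for $V_x$, and in $[-0.12,0]$ for $V_y$. We will also use the following values, rounded up.
\begin{equation}\label{eq:table}
\begin{array}{l|ccc}
D/A&x=-0.2&0.36&0.7\\ \hline
y=0&0.62&0.37&0.46\\
y=0.25&0.96&0.62&0.80
\end{array}
\qquad
\begin{array}{l|cc}
D/B&x=-0.2&0.36\\ \hline
y=0.25&0.48&0.94\\
y=0.5&0.23&0.50
\end{array}
\end{equation}

\subsection{The bounds needed for the validation}

\begin{proposition}\label{prop:crit2}
Every critical point in $K_2$ other than $m_2$ and $m_3$ is a saddle.
\end{proposition}

\begin{proof}
Consider a critical point in $K_2$. If $x\leq0.36$, then $D<\max(A,B)$ by~\eqref{eq:table} and log-convexity. If $x\geq0.36$, then $V_x=0$ gives $(1.4x+0.8)D\leq2(1-x)S$, so $D<S$. In both cases $V<0$. By Proposition~\ref{prop:wells}, it remains to exclude $\theta\in[1/6,1/4]$ and $\theta\in[3/4,5/6]$.

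Using the formula for $A/B=\theta/(1-\theta)$, we rewrite $V_x-\frac12V_y=0$ as $f(\theta)=E$, where
\begin{gather*}
f(\theta)=7\theta-3.5+\log2-\log\frac{\theta}{1-\theta},\\
E=\frac{(1.1x-0.1y+1.2)D+(\frac12(p-1)+18q)C}{S}.
\end{gather*}
The second term in the numerator lies between $0$ and $0.01D$.

On $[1/6,1/4]$ the function $f$ is convex, and it is below $0.05$ at both endpoints. But $E\geq0.93\cdot21/300>0.06$.

On $[3/4,5/6]$ the function $f$ is concave, and it exceeds $1.34$ at both endpoints. But here $A\geq3B$, so $10y\leq1.1+2x\leq2.5$. Applying~\eqref{eq:table} on either side of $x=0.36$, we find
\[
E\leq\theta\,\frac DA\,(1.1x+1.21)\leq\frac56\max(0.96\cdot1.61,\ 0.8\cdot1.98)=1.32.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:trap2}
The polygon $K_2$ is trapping.
\end{proposition}

\begin{proof}
Since $K_2$ is convex, any interior point serves as $z_0$. We check the four edges.
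\begin{itemize}
\item On $y=0$, all three terms of $V_y$ are negative.
\item On $y=0.5$, we have $A>3.8$, so $V_y\geq10A-0.12-0.22D>0$.
\item On $x=0.7$, minimizing over $y$ gives $D\geq15e^{4(x+1)^2/7}>78$. Since $A\leq200$, we get $V_x\geq-0.6A+1.78D>0$.
\item On $x=-0.2$, we have $D<30$. Also $A>19$ for $y\leq0.3$, and $B>64$ for $y\geq0.3$. Hence $V_x\leq-2.4A-0.4B+0.12+0.82D<0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Summary}

A second application of Lemma~\ref{lem:top} completes the chain.

\begin{theorem}\label{th:second}
The only critical points in $K_2$ are $m_2,s_2,m_3$. The two branches of $W^u(s_2)$ lie in $K_2$. One converges to $m_2$ and the other to $m_3$.
\end{theorem}

\section{Location of the connecting orbits}\label{sec:location}

\subsection{Framework}

Started at $t=-\infty$, the Dahlquist--Lozinskii estimate treats the local unstable manifold and the subsequent orbit together.

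\begin{lemma}\label{lem:defect}
Let $Z:(-\infty,T]\to\R^2$ be continuous and piecewise $C^1$, let $\mu$ be piecewise continuous, and let $r>0$. Suppose that, for all $t\leq T$, we have $\nabla^2V\geq-\mu(t)$ on the disc of radius $r$ about $Z(t)$, and
\[
\rho(t):=\int_{-\infty}^t\exp\Bigl(\int_\tau^t\mu\Bigr)\,|Z'(\tau)+\nabla V(Z(\tau))|\,d\tau<r.
\]
Then there is a solution $X$ of $X'=-\nabla V(X)$ with $|X-Z|\leq\rho$ on $(-\infty,T]$.
\end{lemma}

\begin{proof}
For $a<T$, let $X_a$ be the solution with $X_a(a)=Z(a)$. As long as $d=|X_a-Z|\leq r$, we have $d'\leq\mu d+|Z'+\nabla V(Z)|$ almost everywhere, and therefore $d\leq\rho<r$. So $d\leq\rho$ on all of $[a,T]$. The $X_a$ and their derivatives are thus locally uniformly bounded. Let $a\to-\infty$ and apply the Arzel\`a--Ascoli theorem.
\end{proof}

Fix $s\in\{s_1,s_2\}$. Let $-\lambda$ be the negative eigenvalue of $\nabla^2V(s)$, so that $735\leq\lambda\leq752$, and let $v$ be either of the two associated unit eigenvectors. For an integer $n\geq1$, put
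\[
T_n=n/1000,\qquad h=10^{-12n-10},\qquad t_k=-n/50+kh.
\]
Define $Z_n$ on $(-\infty,T_n]$ as the linearized orbit followed by Euler's polygon:
\begin{equation}\label{eq:Z}
Z_n(t)=
\begin{cases}
s+10^{-4}e^{\lambda t}v,&t\leq t_0,\\
Z_n(t_k)-(t-t_k)\nabla V(Z_n(t_k)),&t_k<t\leq t_{k+1},\ k\geq0.
\end{cases}
\end{equation}
The contraction in Proposition~\ref{prop:points} yields $s$, and hence $\lambda$ and $v$, to any precision.

\subsection{The error bound}

\begin{proposition}\label{prop:location}
The branch of $W^u(s)$ leaving in the direction $v$ is traced by a unique solution $X$ with $e^{-\lambda t}(X(t)-s)\to10^{-4}v$ as $t\to-\infty$. For every $n\geq1$, we have $|X-Z_n|\leq10^{-n}$ on $(-\infty,T_n]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bounds}, the first three derivatives of $V$ are bounded on $\Omega$ by $10^4$, $5\cdot10^4$ and $2.5\cdot10^5$. Since $5\cdot10^4h<1$, the potential does not increase along an Euler step in $\Omega$. So $Z_n$ stays in $\{V<0\}$, and Taylor's formula gives
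\[
|Z_n'+\nabla V(Z_n)|\leq
\begin{cases}
2\cdot10^{-3}e^{2\lambda t},&t<t_0,\\
5\cdot10^8h,&t>t_0.
\end{cases}
\]

We claim that $|Z_n(t)-s|\leq2\cdot10^{-4}e^{\lambda t}$ for $t\leq0$. If this holds at $t_k<0$, then linearizing at $s$ gives, for $0\leq\tau\leq h$,
\[
|Z_n(t_k+\tau)-s|\leq|Z_n(t_k)-s|\exp\bigl(\lambda\tau+25he^{\lambda t_k}\bigr).
\]
Since $\sum_{t_k<0}25he^{\lambda t_k}\leq25/\lambda<\log2$, the claim follows by induction, on multiplying these inequalities.

Take $r=10^{-4}$ in Lemma~\ref{lem:defect}. For $t\leq0$ we may choose $\mu=1000$, because $752+2.5\cdot10^5\cdot3\cdot10^{-4}<1000$. For $t>0$ we choose $\mu=4500$. Then, for all $t\leq T_n$,
\[
\rho(t)\leq e^{4.5n}\bigl(5\cdot10^{-6}e^{-9.4n}+10^6he^{20n}\bigr)<10^{-n-4}<r.
\]
This gives a solution $X$ with the stated error. Since $2\lambda>1000$, we have $\rho(t)=O(e^{2\lambda t})$ as $t\to-\infty$, so $X$ has the stated asymptotics. These determine both the branch and its time parametrization. Hence $X$ does not depend on $n$.
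\end{proof}

\section{Conclusions}\label{sec:conclusions}

\subsection{Results for the M\"uller-Brown potential}

\begin{theorem}\label{th:main}
For the M\"uller-Brown potential, the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item There are nondegenerate minima $m_1,m_2,m_3$ and saddles $s_1,s_2$ within $2\cdot10^{-16}$ of the points~\eqref{eq:points}.
\item The four unstable branches of the saddles are heteroclinic orbits forming the MEP
\[
m_1\longleftarrow s_1\longrightarrow m_2\longleftarrow s_2\longrightarrow m_3.
\]
This path lies in $K_1\cup K_2$, which contains no other critical point.
\item Each branch has a time parametrization $X$ such that the corresponding curves~\eqref{eq:Z} satisfy
\[
|X(t)-Z_n(t)|\leq10^{-n}\qquad\text{for all }n\geq1\text{ and }t\leq T_n.
\]
The numbers $\delta_n=10^{-n}+\min_i|Z_n(T_n)-m_i|$ tend to $0$. Whenever $\delta_n\leq5\cdot10^{-4}$, the minimum $m$ nearest to $Z_n(T_n)$ is the limit of $X$, and $|X(t)-m|\leq\delta_n$ for all $t\geq T_n$.
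\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{prop:points}, and (ii) combines Theorems~\ref{th:first} and~\ref{th:second}. The first estimate in (iii) is Proposition~\ref{prop:location}. By (ii), $X$ converges to a minimum, so $\delta_n\to0$. Finally, on the disc of radius $5\cdot10^{-4}$ about $m$, Lemma~\ref{lem:bounds} gives $\nabla^2V\geq220-125>0$. In this disc the distance to $m$ decreases exponentially along orbits, and $|X(T_n)-m|\leq\delta_n$.
\end{proof}

\subsection{Possible generalizations}

The curves~\eqref{eq:Z} were chosen to keep the proof short, and their step size is far too small for practical computation. Lemma~\ref{lem:defect} accepts any approximate orbit, in any dimension. In practice one would apply it to a high-order approximation, with $\mu$ taken from the Hessian along that curve.

Lemma~\ref{lem:top} holds for any smooth planar potential, but the polygons and the estimates on them are specific to the M\"uller-Brown parameters. For systems whose critical points cannot be classified, or which have no gradient structure, the methods of~\cite{BK,BS,HT} remain the appropriate tool.

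\end{document}
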